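\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Wopt}{W_{\mathrm{opt}}}

\title{SQRT: Subtotals Queried by Randomly Truncated Hand Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many voting systems report subtotals for batches of ballot cards but cannot say how they read any particular card. Suppose the batches contain $B$ cards each, the margin is $m$, and the risk limit is $\alpha$. Existing risk-limiting audits then read on the order of $B\log(1/\alpha)/m$ cards (batch-level comparison) or $\log(1/\alpha)/m^2$ cards (ballot polling, and ONEAudit unless the batches are nearly unanimous). SQRT reads on the order of $\sqrt{B}\log(1/\alpha)/m$. It selects a batch and counts its cards in random order only while the running total lags behind the reported rate. By the ballot theorem, the chance that the count survives to the end is exactly the fraction by which the subtotal is overstated. If the subtotal is right, the count ends after $O(\sqrt B)$ cards on average. We show that (i)~SQRT, with the ALPHA test, limits the risk for every SHANGRLA assertion; (ii)~for all batch sizes, batch-level vote distributions, and margins, and all $\alpha\le1/4$, an explicit formula gives the least expected workload of \emph{any} risk-limiting audit of an accurate report, up to a factor that depends only on the assorter; (iii)~a combination of SQRT, polling, and full counts attains that workload, even if the number of misreported cards is a fixed fraction of the margin in votes; and (iv)~in the regime where the square-root rate applies, SQRT is asymptotically optimal including the constant. For two candidates and closely divided batches, the optimal workload in that regime is $(1+o(1))\sqrt{\pi B/8}\,\log(1/\alpha)/m$.
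\end{abstract}

\noindent\textbf{Keywords:} risk-limiting audit, elections, batch subtotals, ballot theorem, supermartingale test, SHANGRLA.

\section{Introduction}

A risk-limiting audit (RLA) reads paper ballot cards by hand until it has strong evidence that the reported winners won, or until it has read them all. If the reported outcome is wrong, the chance that the audit stops short of a full hand count is at most the \emph{risk limit} $\alpha$ \citep{stark08}. Much of the cost is the number of cards read, and that number depends on what the voting system commits to in advance.

Two extremes are well understood. Let $m$ be the margin as a fraction of the cards cast, and let $L:=\log(1/\alpha)$. If the system reports only contest totals, a \emph{ballot-polling} audit such as BRAVO \citep{lindeman12} reads on the order of $L/m^2$ cards. If it exports a cast vote record (CVR) linked to each card, a \emph{ballot-level comparison} audit reads on the order of $L/m$. Many jurisdictions lie in between. Their scanners report subtotals for physical batches, such as precincts, but do not link records to cards, in part to protect the anonymity of votes.

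Subtotals have been used in two main ways. A \emph{batch-level comparison} audit counts randomly selected batches in full \citep{aslam08,stark09,karov23}. It needs on the order of $L/m$ batches, hence $BL/m$ cards if each batch has $B$ cards. ONEAudit \citep{stark23one} samples individual cards and compares each with the reported average for its batch. That removes the variation between batches but not the variation within them, so it needs on the order of $L/m^2$ cards unless the batches are nearly unanimous. Better betting strategies reduce the constant considerably \citep{spertus25}, but not the order.

The paper that introduced ALPHA \citep{stark23alpha} handles polling and batch-level comparison with a single supermartingale test. It leaves open how their efficiencies compare as the margin, the batch-level vote distributions, and the reporting errors vary. Behind that question lies a more basic one: given the subtotals, how few cards can \emph{any} RLA read?

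This paper answers that question for reports that are accurate or nearly so. In general, none of the existing methods is close to optimal. For $N$ cards in batches of size $B$ that are not nearly unanimous, the least expected workload is of order
\begin{equation}\label{eq:equal}
\min\left\{N,\ \frac{L\sqrt B}{m},\ \frac{L}{m^2}\right\}.
\end{equation}
The middle term is the geometric mean of the workloads of ballot-level and batch-level comparison audits. When $B$ is about $1/m$, it is of order $Lm^{-3/2}$, whereas the methods above need order $Lm^{-2}$.

The saving comes from not finishing hand counts. An audit does not need to learn whether a selected subtotal is right. It only needs to catch an overstated subtotal with probability proportional to the overstatement. Bertrand's ballot theorem, in the form due to \citet{takacs67}, supplies a stopping rule that does exactly that and that abandons a correct batch after $O(\sqrt B)$ cards on average. We call the resulting audit SQRT. The closest precedent we know is the use of a stopped random walk and the ballot theorem by \citet{lee21} to estimate a mixture of coins; see section~\ref{sec:related}.

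Theorem~\ref{thm:sqrt} gives the risk and workload of SQRT. Theorem~\ref{thm:order} extends \eqref{eq:equal} to arbitrary batch sizes and vote distributions, with a lower bound that covers every adaptive, randomized audit. Theorem~\ref{thm:sharp} shows that, where the square-root rate applies, no audit improves on SQRT even by a constant factor.

\section{SQRT and SHANGRLA}

\subsection{SHANGRLA with batch subtotals}\label{sec:setup}

SHANGRLA \citep{stark20} reduces the correctness of an outcome to a set of assertions, each tested at level $\alpha$. We consider one assertion. Each card has a \emph{type} in a finite set $\cV$ of size $V$, for instance the candidate it shows a vote for. An \emph{assorter} $a:\cV\to[0,u]$ gives each type a value, and the assertion is that the mean value of the $N$ cards exceeds $1/2$. In a plurality contest, $a$ is $1$ for a vote for a given reported winner, $0$ for a vote for a given reported loser, and $1/2$ otherwise. We assume that some type has value $0$, and we let $\gamma$ be the smallest nonzero difference between values of $a$.

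The cards are stored in batches of known sizes $N_1,\dots,N_K$. A card with a linked CVR is a batch of size one. Before the audit, the system reports how many cards of each type each batch contains. According to that report, the values in batch $k$ have total $R_k$, mean $\theta_k:=R_k/N_k$, and standard deviation $\sigma_k$ (with divisor $N_k$). Their true total is $A_k$. Define
\[
R:=\sum_kR_k,\qquad A:=\sum_kA_k,\qquad \Delta:=R-N/2,\qquad m:=2\Delta/N .
\]
We assume $\Delta>0$, which implies $u>1/2$. The assertion is false if and only if the \emph{overstatement} $R-A$ is at least $\Delta$. Let $d_k$ be the least number of cards whose types must be changed to make batch $k$ agree with the report, and let $d:=\sum_kd_k$. Then $|R_k-A_k|\le ud_k$. The report is \emph{accurate} if $d=0$.

An \emph{audit} is any procedure that reads cards one at a time, choosing them adaptively and possibly at random. It may stop early and confirm the assertion; otherwise it reads every card and announces the truth. It has risk limit $\alpha$ if, for every assignment of types to cards that makes the assertion false, the chance that it confirms is at most $\alpha$. Its \emph{workload} is the number of distinct cards it reads. The audits constructed below may read a card more than once. We bound their workloads by counting all readings, and we let them switch to a full hand count if the number of readings reaches $N$.

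The benchmark is
\[
\Wopt:=\inf_{\text{audits with risk limit }\alpha}\ \ \max_{\text{arrangements of the cards with }d=0}\ \EE(\text{workload}).
\]
The audit may be tailored to the report. Replacing the maximum by the average over arrangements does not change $\Wopt$, because an audit can start by relabeling the cards in each batch at random.

\subsection{The truncated count}

Consider a batch with $R_k>0$. Draw $U$ uniformly from $(0,1)$. Read the cards in random order, without replacement, and let $S_j$ be the total value of the first $j$. Stop as soon as
\begin{equation}\label{eq:stop}
S_j\ge\theta_k(j-U).
\end{equation}
If \eqref{eq:stop} fails for every $j\le N_k$, the batch is \emph{flagged}. We call this procedure a \emph{truncated count}, and write $\tau_k$ for the number of cards it reads. Its analysis rests on a classical identity \citep{takacs67}, whose short proof we include.

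\begin{lemma}[Ballot theorem]\label{lem:ballot}
Let $\theta>0$, and let $x_1,\dots,x_j\ge0$ have sum $s$. Rotate this list cyclically by a uniformly random number of places, independently of $U$, and let $S_i$ be the partial sums of the rotated list. Then
\[
\Pr\{S_i<\theta(i-U)\text{ for }i=1,\dots,j\}=\Bigl(1-\frac{s}{j\theta}\Bigr)^+ .
\]
\end{lemma}

\begin{proof}
If $s\ge j\theta$, the inequality fails at $i=j$. Otherwise, extend the list periodically. For $r\ge0$, put $f_r:=\theta r-(x_1+\dots+x_r)$ and $\underline f_r:=\min_{i\ge r}f_i$. Both increase by $j\theta-s>0$ when $r$ increases by $j$. For the rotation that starts with $x_{r+1}$, the event is $\theta U<\underline f_{r+1}-f_r$. Since $\underline f_{r+1}-f_r\le f_{r+1}-f_r\le\theta$, its probability is
\[
(\underline f_{r+1}-f_r)^+/\theta=(\underline f_{r+1}-\underline f_r)/\theta .
\]
The average over $r=0,\dots,j-1$ telescopes to $(j\theta-s)/(j\theta)$.
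\end{proof}

A random rotation does not change the distribution of the first $j$ cards read. Lemma~\ref{lem:ballot} therefore gives
\begin{align}
\Pr\{\text{batch $k$ is flagged}\}&=(R_k-A_k)^+/R_k,\label{eq:flag}\\
R_k\,\EE\tau_k&=R_k+N_k\sum_{j=1}^{N_k-1}\EE\,(\theta_k-S_j/j)^+ .\label{eq:length}
\end{align}
The right side of \eqref{eq:flag} is the positive part of what auditors call the \emph{taint} of the batch. In particular, a correct subtotal is never flagged.

To bound \eqref{eq:length}, write $n=N_k$, suppose $n\ge2$, and let $\tilde\sigma_k$ be the true standard deviation of the values in the batch. The sample mean $S_j/j$ has variance $\tilde\sigma_k^2(n-j)/(j(n-1))$, so
\begin{equation}\label{eq:term}
\EE\,(\theta_k-S_j/j)^+\le\frac{(R_k-A_k)^+}{n}+\frac{\tilde\sigma_k}{2}\sqrt{\frac{n-j}{j(n-1)}} .
\end{equation}
Pairing $j$ with $n-j$ and using convexity,
\[
\sum_{j=1}^{n-1}\sqrt{\frac{n-j}{j}}=\frac n2\sum_{j=1}^{n-1}\frac1{\sqrt{j(n-j)}}
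\le\frac n2\int_{1/2}^{n-1/2}\frac{dx}{\sqrt{x(n-x)}}\le\frac n2\Bigl(\pi-2\sqrt{2/n}\Bigr)\le\frac\pi2(n-1).
\]
Thus, for every batch size,
\begin{equation}\label{eq:cost}
R_k\,\EE\tau_k\le R_k+N_k(R_k-A_k)^++\frac\pi4\tilde\sigma_kN_k^{3/2}.
\end{equation}

\subsection{The SQRT audit}

On each draw, SQRT selects batch $k$ with probability $R_k/R$ and performs a truncated count, with fresh randomness. Let $Y_i=0$ if the $i$th count flags its batch and $Y_i=1$ if it does not. The $Y_i$ are independent and identically distributed (IID). By \eqref{eq:flag},
\[
\EE Y_i=1-\frac1R\sum_k(R_k-A_k)^+\le\frac AR .
\]
If the assertion is false, this is at most $\mu:=N/(2R)=1/(1+m)$. SQRT tests that hypothesis with the ALPHA statistic
\begin{equation}\label{eq:alpha}
T_j:=\prod_{i=1}^j\left(Y_i\frac{\eta_i}{\mu}+(1-Y_i)\frac{1-\eta_i}{1-\mu}\right),
\end{equation}
where $\eta_i\in[\mu,1]$ may depend on the earlier draws. It confirms the assertion when $T_j\ge1/\alpha$.

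\begin{theorem}\label{thm:sqrt}
SQRT has risk limit $\alpha$. If the report is accurate and $\eta_i\equiv1$, it makes at most $J:=\lceil L/\log(1+m)\rceil$ truncated counts, and its expected workload is at most
\[
J\left(1+\frac{\pi}{4R}\sum_k\sigma_kN_k^{3/2}\right).
\]
\end{theorem}

\begin{proof}
If the assertion is false, $(T_j)$ is a nonnegative supermartingale starting at $1$. By Ville's inequality \citep{ville39}, it reaches $1/\alpha$ with probability at most $\alpha$. If the report is accurate, no batch is flagged and $T_j=(1+m)^j$. The expected length of one count is $R^{-1}\sum_kR_k\EE\tau_k$, which \eqref{eq:cost} bounds.
\end{proof}

The number $J$ is also the number of draws made by a batch-level comparison audit that samples in proportion to the error bounds $R_k$, uses the Kaplan--Markov test, and finds no errors \citep{stark09}. SQRT opens the same batches but reads only part of each.

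\subsubsection{Cutting the stack}

Equation \eqref{eq:flag} uses only a random rotation. The risk limit therefore still holds if the auditors cut the stack at a uniformly random position and read consecutive cards, wrapping around at the bottom, whatever the order of the stack. Only the workload bound needs the order to be random.

\subsubsection{Understatements}

As described, SQRT gives no credit for errors that favor the reported loser. A truncated count of the values $u-a$ flags batch $k$ with probability $(A_k-R_k)^+/(uN_k-R_k)$. Suppose that each draw checks batch $k$ for overstatement with probability $R_k/(uN)$ and for understatement with probability $(uN_k-R_k)/(uN)$. Record $\omega=1$ for a flagged overstatement, $\omega=-1$ for a flagged understatement, and $\omega=0$ otherwise. Then $\EE\omega=(R-A)/(uN)$ exactly, and $\omega=0$ whenever the subtotal is right. These are the two properties that make ballot-level comparisons efficient, obtained without any CVR.

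\section{Pseudo-algorithm for SQRT}

The algorithm needs only the batch sizes and the reported assorter totals. It presumes a trustworthy paper trail and trustworthy batch sizes.

\begin{itemize}
\item Choose $\alpha$ and a rule for $\eta_i$. Check that $R>N/2$. Set $\mu\leftarrow N/(2R)$ and $T\leftarrow1$.
\item While $T<1/\alpha$ and the auditors have not opted for a full hand count:
  \begin{itemize}
  \item Compute $\eta\in[\mu,1]$ from the earlier draws. Taking $\eta<1$ lets the audit recover from a flag.
  \item Select batch $k$ with probability $R_k/R$, and draw $U$ uniformly from $(0,1)$.
  \item Set the shortfall $F\leftarrow-\theta_kU$.
  \item Read cards from the batch in random order. After a card of type $x$, set $F\leftarrow F+\theta_k-a(x)$. Stop when $F\le0$ or the batch is exhausted.
  \item If $F\le0$, set $T\leftarrow T\eta/\mu$. Otherwise, set $T\leftarrow T(1-\eta)/(1-\mu)$.
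  \end{itemize}
\item If $T\ge1/\alpha$, confirm the assertion. Otherwise, count all the cards.
\end{itemize}

\section{The Least Workload of Any Audit}\label{sec:order}

SQRT is not best for every batch. A very large batch is cheaper to poll, and when the margin is a handful of votes a batch is cheaper to count in full. The three options are reflected in the function
\[
G(W):=\sum_kN_k\min\left\{1,\ \frac L\Delta\Bigl(1+\sigma_k\sqrt{N_k\wedge(W/L)}\Bigr)\right\}.
\]
It is continuous and lies between $G(0)>0$ and $N$, and $G(W)/\sqrt W$ is nonincreasing. Hence $G(W)=W$ has exactly one positive solution, which we call $W_*$. The same monotonicity shows that, for $W>0$ and $C\ge1$,
\begin{equation}\label{eq:stable}
G(W)\le CW\quad\Longrightarrow\quad W_*\le C^2W .
\end{equation}
In this section, $c$ and $C$ denote positive constants that depend only on $\cV$, $a$, and $u$, and that may change from line to line.

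\begin{theorem}\label{thm:order}
For every $\alpha\le1/4$ and every report with $\Delta>0$,
\[
cW_*\le\Wopt\le CW_* .
\]
Moreover, one audit with risk limit $\alpha$ has expected workload at most $CW_*$ whenever $d\le\Delta/(4u)$.
\end{theorem}

If every $N_k=1$, then $W_*=\min\{N,2L/m\}$, the ballot-level comparison rate. If there is a single batch and $\sigma_1$ is of order one, $W_*$ is of order $\min\{N,L/m^2\}$, the polling rate. Equal batches with $\sigma_k$ of order one give \eqref{eq:equal}.

In a plurality contest, the outcome is right if and only if every (winner, loser) assertion is true. For a fixed number of candidates, the least workload to audit the whole contest is therefore of the order of the largest $W_*$ among those assertions.

\subsection{An audit that attains the bound}

Put
\[
h:=\Delta/L,\qquad\kappa:=W_*/L,\qquad g_k:=1+\sigma_k\sqrt{N_k\wedge\kappa}.
\]
The equation for $W_*$ reads $\sum_kN_k\min\{h,g_k\}=\kappa\Delta$. Divide the batches into three groups:
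\[
\cK_1:=\{k:g_k\ge h\},\qquad\cK_2:=\{k:g_k<h,\ N_k\le\kappa\},\qquad\cK_3:=\{k:g_k<h,\ N_k>\kappa\}.
\]
Then
\begin{equation}\label{eq:budget}
\sum_{\cK_1}N_k\le W_*,\qquad\sum_{\cK_2\cup\cK_3}N_kg_k\le\kappa\Delta .
\end{equation}

Count the batches in $\cK_1$ in full, and let $D$ be their total overstatement. If there are no other batches, the audit is over. If $D\ge\Delta$, conduct a full hand count. In the remaining case $h>1$, so $\kappa\ge N/\Delta\ge1/u$. Make IID draws, each of which does one of the following:
\begin{itemize}
\item For $k\in\cK_2$, with probability $R_k/(u\kappa\Delta)$, perform a truncated count of batch $k$. Set $Y=u$ if it is flagged and $Y=0$ if not.
\item For $k\in\cK_3$, with probability $N_kg_k/(\kappa\Delta)$, read one random card from batch $k$. If its type is $x$, set $Y=(\theta_k-a(x))/g_k$.
\item With the remaining probability, read nothing and set $Y=0$.
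\end{itemize}
By \eqref{eq:budget}, the probabilities in the first two items sum to at most one. Also $|Y|\le u$, and by \eqref{eq:flag},
\[
\kappa\Delta\,\EE Y=\sum_{\cK_2}(R_k-A_k)^++\sum_{\cK_3}(R_k-A_k).
\]
Let $Z:=(\Delta-D)/(\kappa\Delta)-Y\ge-u$, and let $Z_i$ be its value on draw $i$. Confirm the assertion when $\prod_i(1+\lambda Z_i)\ge1/\alpha$, for a constant $\lambda\le1/(6u)$ chosen below. If the assertion is false, then $\EE Z\le0$, and the product is a betting supermartingale of the kind used in RiLACS \citep{waudby21} and ALPHA. The risk is therefore at most $\alpha$.

Now suppose $d\le\Delta/(4u)$. Then $|D|\le\Delta/4$, $|Z|\le3u$, and $\EE Z\ge3/(4\kappa)$. Changing one card adds at most $u^2$ to a sum of squared deviations from $\theta_k$, so
\begin{equation}\label{eq:squares}
N_k\tilde\sigma_k^2\le\sum_{\text{cards in batch }k}(\theta_k-a)^2\le N_k\sigma_k^2+u^2d_k .
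\end{equation}
For $k\in\cK_3$ we have $\sigma_k^2/g_k\le g_k/\kappa$. With \eqref{eq:flag} and \eqref{eq:budget}, this gives
\[
\EE Y^2\le\frac1{\kappa\Delta}\Bigl(u^2d+\sum_{\cK_3}\frac{N_kg_k}{\kappa}\Bigr)\le\frac{1+u/4}{\kappa},
\]
and hence $\EE Z^2\le C/\kappa$. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, a small enough $\lambda$, depending only on $u$, gives $\EE\log(1+\lambda Z)\ge\lambda/(2\kappa)$. By Wald's identity, the expected number of draws is at most $2\kappa(L+\log\frac32)/\lambda\le CW_*$.

For $k\in\cK_2$, inequalities \eqref{eq:cost} and \eqref{eq:squares}, together with $\sqrt{d_k}\le d_k$, give
\[
R_k\EE\tau_k\le2uN_kg_k+2u\kappa d_k .
\]
So one draw reads at most $1+2+2d/\Delta\le4$ cards on average. Wald's identity and \eqref{eq:budget} now show that the expected workload is at most $CW_*$. This proves the upper bounds in Theorem~\ref{thm:order}.

\subsection{How much an audit can learn from a block of cards}

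For the lower bounds, partition the card positions into \emph{blocks}. For block $i$, let $P_i$ put a fixed list of types in uniformly random order, with the lists chosen so that the report is accurate under $P:=\prod_iP_i$. Let $Q_i$ be another exchangeable distribution for the types in block $i$, with $P_i\ll Q_i$, and put $Q:=\prod_iQ_i$.

By exchangeability, we may suppose that each block has a sequence of types $X_1,X_2,\dots$, drawn in advance, and that the $j$th distinct card read from the block has type $X_j$. Write $X^j:=(X_1,\dots,X_j)$. For a stopping time $\tau$, define
\[
I_i(\tau):=\EE\log\frac{P_i(X^\tau)}{Q_i(X^\tau)} .
\]
From here on, $\EE$ and $\Pr$ refer to $P$.

Let $\tau_i$ be the number of cards that an audit reads from block $i$. Given the audit's random numbers and the sequences in the other blocks, $\tau_i$ is a stopping time for block $i$. The bounds on $I_i(\tau)$ below are linear in the distribution of $\tau$, so they apply to $\tau_i$ by averaging. The next lemma is a standard change-of-measure argument \citep[compare][]{kaufmann16,lee21}.

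\begin{lemma}\label{lem:change}
Every audit with risk limit $\alpha$ satisfies
\[
\sum_iI_i(\tau_i)\ge\log\frac1{\alpha+Q\{R-A<\Delta\}} .
\]
\end{lemma}

\begin{proof}
The likelihood ratio of the audit's transcript is a product over blocks, so the left side is the Kullback--Leibler (KL) divergence between the laws of the transcript under $P$ and $Q$. The event that the audit declares the assertion true has probability $1$ under $P$ and at most $\alpha+Q\{R-A<\Delta\}$ under $Q$. Apply the data-processing inequality.
\end{proof}

Now fix one block, of size $n$, and drop the index $i$. We shall always take
\[
Q=(1-\epsilon)P+\epsilon P',
\]
where $P'$ describes a misreported block. Let $\Lambda_j:=P'(X^j)/P(X^j)$. For any stopping times $\tau$ and $\rho$,
\begin{equation}\label{eq:split}
I(\tau)\le I(\tau\wedge\rho)+\frac{\epsilon}{1-\epsilon}\,\EE[\Lambda_\rho;\ \tau>\rho].
\end{equation}
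Indeed, on the event $\{\tau>\rho\}$,
\[
-\log(1-\epsilon+\epsilon\Lambda_\tau)\le-\log(1-\epsilon)\le-\log(1-\epsilon+\epsilon\Lambda_\rho)+\frac{\epsilon\Lambda_\rho}{1-\epsilon}.
\]
The next lemma says that an error of order $\sqrt n$ can be hidden so well that no stopping rule collects more than $O(\epsilon/n)$ information per card.

\begin{lemma}\label{lem:block}
Suppose the block has at least $r\ge16$ cards of each of two types $x$ and $x'$. Let $e$ be an integer with $1\le e\le\sqrt r$, and let $P'$ be a uniformly random order of the block after $e$ cards of type $x$ are changed to type $x'$. If $\epsilon\le1/2$, then $I(\tau)\le100\,\epsilon\,\EE\tau/n$ for every stopping time $\tau$.
\end{lemma}

\begin{proof}
Let $n_x$ and $n_{x'}$ be the numbers of cards of the two types under $P$, and let $j_x$ and $j_{x'}$ be the numbers among the first $j$ cards. Let $\rho$ be the first $j$ at which one of $j/n$, $j_x/n_x$, $j_{x'}/n_{x'}$ is at least $1/2$. Before time $\rho$, the sum of these three ratios increases by at most $5/n$ per step in conditional expectation. Hence
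\[
\Pr\{\tau>\rho\}\le10\,\EE\tau/n .
\]
Before time $\rho$, the KL divergence between the conditional laws of the next card under $P$ and $P'$ is at most their chi-square divergence. Since $e\le n_x/4$, that is
\[
\frac{e^2}{n-j}\left(\frac1{n_x-j_x-e}+\frac1{n_{x'}-j_{x'}+e}\right)\le\frac{2e^2}{n}\left(\frac4{n_x}+\frac2{n_{x'}}\right)\le\frac{12}n .
\]
By the chain rule, $I':=\EE(-\log\Lambda_{\tau\wedge\rho})\le12\,\EE\tau/n$. By convexity, $I(\tau\wedge\rho)\le\epsilon I'$.

For $\ell>0$,
\[
\ell\le2+2(\sqrt\ell-1)^2\qquad\text{and}\qquad(\sqrt\ell-1)^2\le\ell-1-\log\ell .
\]
Because $\EE\Lambda_{\tau\wedge\rho}\le1$, it follows that
\[
\EE[\Lambda_\rho;\ \tau>\rho]\le2\Pr\{\tau>\rho\}+2I'\le44\,\EE\tau/n .
\]
Substituting in \eqref{eq:split} gives the constant $12+2\cdot44=100$.
\end{proof}

\subsection{No audit does better}

Fix an audit with risk limit $\alpha\le1/4$. Let $w$ be its largest expected workload over arrangements with $d=0$. We show that $w\ge cW_*$.

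\textbf{Errors on scattered cards.} We first prove the bound that would hold even with linked CVRs:
\begin{equation}\label{eq:base}
w\ge cN\min\{1,L/\Delta\}.
\end{equation}
The audit must read a card with probability at least $1-\alpha$, since all the values might be zero. That proves \eqref{eq:base} if $N<2u$, so assume $N\ge2u$.

Fix an arrangement with $d=0$. It has $N^+\ge R/u>N/(2u)$ cards of positive value. Choose
\[
\ell:=\min\bigl\{\lceil\Delta/\gamma\rceil,\ N^+-\lfloor N/(2u)\rfloor\bigr\}
\]
of them at random and change them to a type of value $0$. Whichever term attains the minimum, the assertion becomes false. The number of positive cards that remain is $M:=N^+-\ell\ge N/(4u)$.

A given set of $t\le M/2$ cards is untouched with probability at least
\[
\prod_{i<t}\frac{M-i}{M+\ell-i}\ge\exp(-2\ell t/M).
\]
If $w\le M/4$, then with probability at least $1/2$ the audit confirms the original arrangement after at most $2w\le M/2$ cards. It does the same in the altered election if those cards are untouched. So $\alpha\ge\frac12\exp(-4\ell w/M)$, which gives $w\ge ML/(8\ell)$. Thus $w\ge\min\{M/4,\,ML/(8\ell)\}$ in every case, and \eqref{eq:base} follows because $\ell\le1+\Delta/\gamma$.

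\textbf{Errors hidden within batches.} If $h=\Delta/L\le1$, then \eqref{eq:base} gives $w\ge cN\ge cW_*$. So assume $h>1$, and now put $\kappa:=100w/L$ and $\beta:=1/(Vu^2)$. Call batch $k$ \emph{varied} if $\beta\sigma_k^2(N_k\wedge\kappa)\ge32$. If any batch is varied, then $\kappa\ge32$.

In a varied batch, take the most frequent reported type, and the most frequent among the types whose value differs from it. The sum of squared deviations from the first type's value is at least $N_k\sigma_k^2$, so each of the two types occurs at least $\beta\sigma_k^2N_k$ times. Name them $x$ and $x'$ so that $a(x)>a(x')$.

Sort the reported cards by type and deal them in turn into $\lceil N_k/\kappa\rceil$ blocks. Each block has at most $2\kappa$ cards, including at least
\[
r_k:=\lfloor\beta\sigma_k^2(N_k\wedge\kappa)/2\rfloor\ge16
\]
of each of the types $x$ and $x'$. In a block of size $n$, use the mixture of Lemma~\ref{lem:block} with
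\[
\epsilon=\frac n{4\kappa}\le\frac12,\qquad e=e_k:=\lfloor\sqrt{r_k}\wedge h\rfloor\ge c\min\{h,\sigma_k\sqrt{N_k\wedge\kappa}\}.
\]
Each batch that is not varied forms one block, with $Q_i=P_i$.

Lemma~\ref{lem:block} gives $\sum_iI_i(\tau_i)\le25w/\kappa=L/4$. By Lemma~\ref{lem:change},
\[
Q\{R-A<\Delta\}\ge\alpha^{1/4}-\alpha>\alpha .
\]
Under $Q$, the overstatement $R-A$ is a sum of independent variables in $[0,uh]$, with mean
\[
\bar E\ge\frac{\gamma}{4\kappa}\sum_{k\text{ varied}}N_ke_k .
\]
If $\bar E\ge8u\Delta$, then $\Delta\le\bar E/2$, and Chernoff's bound would give $Q\{R-A<\Delta\}\le\exp(-\bar E/(8uh))\le\alpha$. So $\bar E<8u\Delta$, and $\sum_{\text{varied}}N_ke_k\le C\kappa\Delta$. Combining this with \eqref{eq:base},
\[
G(\kappa L)=\frac1h\sum_kN_k\min\bigl\{h,1+\sigma_k\sqrt{N_k\wedge\kappa}\bigr\}\le\frac{CN}{h}+\frac Ch\sum_{k\text{ varied}}N_ke_k\le C\kappa L .
\]
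By \eqref{eq:stable}, $W_*\le C\kappa L=100Cw$. This completes the proof of Theorem~\ref{thm:order}.\qed

\section{The Constant in SQRT Is Optimal}\label{sec:sharp}

Fix the assorter and $\alpha\in(0,1)$. Consider a sequence of reports, and let $H:=\Delta^{-1}\sum_k\sigma_kN_k^{3/2}$. Suppose that
\begin{equation}\label{eq:regime}
\min_kN_k\sigma_k^2\to\infty,\qquad\frac{\max_kN_k}{H}\to0,\qquad\frac{\max_k\sigma_k\sqrt{N_k}}{\Delta}\to0 .
\end{equation}
For equal batches with $\sigma_k$ of order one, these conditions say that $B\to\infty$ and that the middle term in \eqref{eq:equal} is of smaller order than the other two.

\begin{theorem}\label{thm:sharp}
Under \eqref{eq:regime},
\[
\Wopt=(1+o(1))\,\sqrt{\frac\pi8}\;\frac{\log(1/\alpha)}{\Delta}\sum_k\sigma_kN_k^{3/2},
\]
and SQRT with $\eta_i\equiv1$ attains this workload. If also $\max_kN_k/\Delta\to0$, then SQRT simultaneously minimizes the expected number of batches opened, up to a factor $1+o(1)$.
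\end{theorem}

For two candidates, batches of size $B$, and $\sigma_k\to1/2$, the workload is asymptotic to $\sqrt{\pi B/8}\,L/m$.

\subsection{The workload of SQRT}

Since $H\le2u\max_k\sqrt{N_k}/m$, the second condition in \eqref{eq:regime} implies $m\to0$. Thus $J\sim LR/\Delta$.

Consider an accurately reported batch with size $n$, mean $\theta$, and standard deviation $\sigma$, where $n\sigma^2\to\infty$. For $t\in(0,1)$ and $j=\lceil tn\rceil$, put
\[
f(t):=\frac{\sqrt n}{\sigma}\,\EE(\theta-S_j/j)^+ .
\]
The values are bounded and $n\sigma^2\to\infty$, so the central limit theorem for sampling without replacement \citep{hajek60} shows that the standardized $S_j$ is asymptotically normal. Its second moment is one, so its first absolute moment converges as well. Hence $f(t)\to\sqrt{(1-t)/(2\pi t)}$. By \eqref{eq:term}, $f(t)\le1/(2\sqrt t)$. Dominated convergence gives
\[
\sum_{j=1}^{n-1}\EE(\theta-S_j/j)^+=\sigma\sqrt n\int_0^1f(t)\,dt\sim\sigma\sqrt{\pi n/8}.
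\]
This holds along every sequence of batches with $n\sigma^2\to\infty$, so it holds uniformly in $k$. Also $R_k\le uN_k=o(\sigma_kN_k^{3/2})$. By \eqref{eq:length}, the expected workload of SQRT is at most $(1+o(1))\sqrt{\pi/8}\,LH$.

\subsection{The errors that are hardest to find}

The matching lower bound uses errors whose sizes have a Rayleigh distribution.

\begin{lemma}\label{lem:rayleigh}
For every $\zeta\in(0,1)$ there are $z_0,\epsilon_0,s_0>0$ with the following property. If a batch has size $n$ and reported standard deviation $\sigma$, with $n\sigma^2\ge s_0$, then there is an exchangeable distribution $P'$ for its cards such that:
\begin{enumerate}
\item[(a)] under $P'$, the overstatement lies in $[0,2z_0\sigma\sqrt n]$ and has mean at least $(1-\zeta)\sigma\sqrt{\pi n/2}$;
\item[(b)] $I(\tau)\le(2+\zeta)\,\epsilon\,\EE\tau/n$ for every $\epsilon\le\epsilon_0$ and every stopping time $\tau$.
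\end{enumerate}
\end{lemma}

\begin{proof}
We use constants $z_0>1$, $t_0\in(0,1)$, and $\Gamma>1$, chosen at the end. With these fixed, $o(\cdot)$ and $O(\cdot)$ refer to $n\sigma^2\to\infty$, uniformly in all other quantities.

\textbf{The altered batch.} Let $\theta$ be the reported mean. For each type $x$ with reported count $n_x>0$, put
\[
b_x:=\frac{(\theta-a(x))\sqrt{n_x}}{\sigma\sqrt n},\qquad\text{so that}\qquad\sum_xb_x^2=1,\qquad\sum_xb_x\sqrt{n_x}=0 .
\]
For $z\in[1/z_0,z_0]$, change each count $n_x$ to $n_x+\delta_x$. Here $\delta_x$ is $zb_x\sqrt{n_x}$ rounded toward zero, except that the most frequent type takes the value that makes $\sum_x\delta_x=0$.

Call $x$ \emph{common} if $n_x\ge\sigma\sqrt n/(z_0u)$. The most frequent type is eventually common, and the counts of common types tend to infinity. Any other type has $\delta_x=0$ and $b_x=o(1)$. So, for every type,
\[
\delta_x/\sqrt{n_x}=zb_x+o(1),
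\]
and the new counts are eventually nonnegative. The overstatement is
\[
\sum_x\delta_x(\theta-a(x))=z\sigma\sqrt n+O(1).
\]
Under $P'$, draw $z$ with density $ze^{-z^2/2}/p_0$ on $[1/z_0,z_0]$, and put the altered batch in random order. As $z_0\to\infty$, the normalizing constant $p_0$ tends to $1$ and the mean of $z$ tends to $\sqrt{\pi/2}$. This gives (a).

\textbf{The likelihood ratio.} After $j$ cards, of which $j_x$ have type $x$, define
\[
t:=\frac jn,\qquad\xi_x:=\frac{j_x-tn_x}{\sqrt{n_x}},\qquad v:=\sum_xb_x\xi_x=\frac{j\theta-S_j}{\sigma\sqrt n}.
\]
Let $\rho$ be the first $j$ at which $t\ge t_0$ or $\max_x|\xi_x|\ge\Gamma$. Up to time $\rho$ we have $t\le t_0+1/n$ and $|\xi_x|\le\Gamma+1$. Thus $(t,v)$ stays in a fixed compact subset of $\{t<1\}$, and $n_x-j_x$ is of order $n_x$ for common types.

For a given $z$, the likelihood ratio is $\prod_x\prod_{i<j_x}(1+\delta_x/(n_x-i))$. For a common type and $j\le\rho$,
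\[
\sum_{i<j_x}\frac1{n_x-i}=-\log(1-t)+\frac{\xi_x}{(1-t)\sqrt{n_x}}+O(n_x^{-1}),\qquad
\sum_{i<j_x}\frac1{(n_x-i)^2}=\frac{t}{(1-t)n_x}+O(n_x^{-3/2}).
\]
Expand the logarithm to second order, using $\delta_x=O(\sqrt{n_x})$ and $\sum_x\delta_x=0$. The likelihood ratio is then $(1+o(1))\phi_z(t,v)$, where
\[
\phi_z(t,v):=\exp\left(\frac{zv}{1-t}-\frac{z^2t}{2(1-t)}\right).
\]
Therefore, for $j\le\rho$,
\begin{equation}\label{eq:Lambda}
\Lambda_j\le\frac{1+o(1)}{p_0}\,\Phi(t,v),\qquad\Phi(t,v):=\int_{-\infty}^\infty|z|e^{-z^2/2}\phi_z(t,v)\,dz .
\end{equation}

\textbf{A potential that grows by $2/n$ per card.} Combining $z$ with $-z$,
\[
\Phi(t,v)=\int_0^\infty2z\cosh\Bigl(\frac{zv}{1-t}\Bigr)e^{-z^2/(2(1-t))}\,dz\ge2(1-t),
\]
with equality at $v=0$. So $\Psi:=\Phi-2(1-t)$ is smooth and nonnegative, and $\Psi(0,0)=0$. Every $\phi_z$ is annihilated by the generator of the Brownian bridge,
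\[
\mathcal L:=\partial_t-\frac v{1-t}\,\partial_v+\frac12\,\partial_v^2 .
\]
Hence $\mathcal L\Psi=2$.

Under $P$ and before time $\rho$, the next increment of $v$ has absolute value at most $u/(\sigma\sqrt n)=o(1)$. Its conditional mean is $-v/(n(1-t))$. Since $|b_x|/\sqrt{n_x}\le u/(\sigma\sqrt n)$, its conditional second moment is
\[
\frac1{n(1-t)}\sum_xb_x^2\Bigl(1-t-\frac{\xi_x}{\sqrt{n_x}}\Bigr)=\frac{1+o(1)}n .
\]
By Taylor's theorem, the conditional expected increment of $\Psi(t,v)$ is $(2+o(1))/n$. Write $\Psi_j$ for the value of $\Psi(t,v)$ at time $j$. Summing up to $\tau\wedge\rho$ and using $\Psi\ge0$,
\begin{equation}\label{eq:Psi}
\EE[\Psi_\rho;\ \tau>\rho]\le\EE\Psi_{\tau\wedge\rho}\le(2+o(1))\,\EE\tau/n .
\end{equation}

\textbf{The remainder $\Phi-\Psi$.} Each $\xi_x/(1-t)$ is a $P$-martingale. Before time $\rho$, its increments have conditional variance at most $2/(n(1-t_0)^3)$ for large $n$. So the chance that $\max_x|\xi_x|\ge\Gamma$ at time $\tau\wedge\rho$ is at most $2V\,\EE\tau/(n\Gamma^2(1-t_0)^3)$. The other way to have $\tau>\rho$ is that $\tau>\rho\ge t_0n$, which has probability at most $\EE\tau/(t_0n)$. Therefore
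\begin{equation}\label{eq:rem}
\EE[\,2(1-\rho/n);\ \tau>\rho\,]\le\left(\frac{2(1-t_0)}{t_0}+\frac{4V}{\Gamma^2(1-t_0)^3}\right)\frac{\EE\tau}n .
\end{equation}

\textbf{Information gained before $\rho$.} Take $\epsilon\le1/2$. Before time $\rho$, $\Lambda_j=O(1)$ by \eqref{eq:Lambda}, so the posterior probability of $P'$ under $Q$ is $O(\epsilon)$. The conditional probability under $Q$ that the next card has type $x$ is thus $1+O(\epsilon/\sqrt{n_x})$ times that under $P$ if $x$ is common, and the two are equal otherwise. The chi-square divergence between the conditional laws is
\[
O\Bigl(\sum_x\frac{n_x}{n}\cdot\frac{\epsilon^2}{n_x}\Bigr)=O(\epsilon^2/n).
\]
By the chain rule, $I(\tau\wedge\rho)=O(\epsilon^2)\,\EE\tau/n$.

Substituting this and \eqref{eq:Lambda}--\eqref{eq:rem} into \eqref{eq:split},
\[
I(\tau)\le\left\{O(\epsilon)+\frac{1+o(1)}{(1-\epsilon)p_0}\left(2+\frac{2(1-t_0)}{t_0}+\frac{4V}{\Gamma^2(1-t_0)^3}\right)\right\}\frac{\epsilon\,\EE\tau}n .
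\]
Choose $z_0$ large, then $t_0$ close to $1$, then $\Gamma$ large, and finally $s_0$ large and $\epsilon_0$ small. This gives (b).
\end{proof}

\subsection{The lower bound}

Fix $\zeta\in(0,1)$, let the blocks be the batches, and put
\[
\kappa:=\frac{1-\zeta}{1+\zeta}\sqrt{\frac\pi2}\,H .
\]
In batch $k$, use the mixture of Lemma~\ref{lem:rayleigh} with $\epsilon=N_k/\kappa$. By the first two conditions in \eqref{eq:regime}, the lemma eventually applies to every batch.

Under $Q$, the overstatement $R-A$ has mean $\bar E\ge(1+\zeta)\Delta$. Its variance is at most $2z_0\max_k(\sigma_k\sqrt{N_k})\,\bar E$, which is $o(\Delta)\bar E$ by the third condition. Chebyshev's inequality gives $Q\{R-A<\Delta\}\to0$. By Lemmas~\ref{lem:change} and~\ref{lem:rayleigh}, the expected workload $w$ of any audit under $P$ satisfies
\[
(2+\zeta)\,w/\kappa\ge L-o(1).
\]
Letting $\zeta\to0$ shows that $\Wopt\ge(1-o(1))\sqrt{\pi/8}\,LH$.

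For the last claim of the theorem, let $P'$ instead give every card in the batch a type of value $0$, and take $\epsilon=(1+\zeta)\Delta/R\to0$ in every batch. Then $I_k(\tau)\le-\log(1-\epsilon)\Pr\{\tau>0\}$. Under $Q$, the overstatement has mean $(1+\zeta)\Delta$ and variance $O(\Delta\max_kN_k)=o(\Delta^2)$. Lemma~\ref{lem:change} shows that, under $P$, every audit opens at least $(1-o(1))LR/((1+\zeta)\Delta)$ batches on average. SQRT opens at most $J\sim LR/\Delta$. This completes the proof of Theorem~\ref{thm:sharp}.\qed

\section{Numerical Illustration}

Table~\ref{tab:example} concerns a two-candidate contest with a 5\% risk limit and an accurate report. Every batch has 1,000 cards, of which $500(1+m)$ are for the winner. The entries come from formulas, not simulations, and count readings when sampling with replacement.

By \eqref{eq:cost}, a truncated count reads fewer than 26 cards on average. Because all batches have the same mean, ONEAudit is equivalent to polling here. The last column is the lower bound of \citet{wald45} on the expected sample size of any such test: $L$ divided by the KL divergence of $\mathrm{Bernoulli}((1+m)/2)$ from $\mathrm{Bernoulli}(1/2)$.

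\begin{table}[ht]
\centering
\begin{tabular}{r|r|rrr}
margin & batches drawn & SQRT & batch-level & polling or ONEAudit\\
$m$ & $J$ & (at most) & comparison & (at least)\\
\hline
10\% & 32 & 832 & 32,000 & 598\\
2\% & 152 & 3,952 & 152,000 & 14,900\\
1\% & 302 & 7,852 & 302,000 & 59,900\\
0.4\% & 751 & 19,526 & 751,000 & 374,000\\
0.2\% & 1,500 & 39,000 & 1,500,000 & 1,490,000
\end{tabular}
\caption{Expected numbers of cards read at risk limit 5\%, for batches of 1,000 cards and an accurate report. Column~2 applies to both SQRT and batch-level comparison.}
\label{tab:example}
\end{table}

Polling is competitive when the margin is wide, as \eqref{eq:equal} predicts. At a margin of 0.2\%, SQRT reads at least 38 times fewer cards than either alternative.

\section{Discussion}

\subsection{Related sampling methods}\label{sec:related}

Lemma~\ref{lem:ballot} is not new, and neither is the idea of abandoning a sampling unit when a random walk turns the wrong way. \citet{chandrasekaran14} use such a rule to find a biased coin. \citet{lee21} use one, analyzed with the ballot theorem, to estimate the fraction of coins that favor heads, and they prove lower bounds for adaptive algorithms coin by coin. Their coins can be flipped indefinitely and have biases separated by a known gap. Here the units are finite, errors of every size matter, and the finiteness of the batch is what produces the square root. In property testing, spending little on most units and much on a few is known as Levin's work investment strategy \citep{goldreich14}, which typically loses logarithmic factors. The exact identity \eqref{eq:flag} avoids any such loss.

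To our knowledge, truncated counts have not been used for election audits, and the least workload given batch subtotals was not known even in order of magnitude. Another way to reduce the work is to rescan each selected batch and create linked CVRs on demand \citep{fuller23}. That changes the model: a machine commits to new information during the audit, so the lower bounds here do not apply.

\subsection{Limitations and future work}

The optimality results concern accurate reports, and Theorem~\ref{thm:order} extends the upper bound to $d\le\Delta/(4u)$. The risk limit holds whatever the errors are, but we have not determined the least workload when they are larger than that. As a safeguard, one can alternate card by card between the audit here and a polling audit, each at level $\alpha/2$. That reads at most about twice as many cards as the faster of the two.

The constants in Theorem~\ref{thm:order} have not been optimized, and the sharp constant remains open when $B$ is of order $1/m^2$. We have counted cards read and batches opened, but not the effort of locating a card within a batch. Cutting the stack makes that effort small, so it would be useful to measure how well mixed real stacks are. It would also be useful to share truncated counts efficiently among many contests.

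\section{Conclusions}

Batch subtotals are worth much more to an audit than existing methods suggest. A hand count that stops as soon as it catches up with the reported rate:
\begin{itemize}
\item flags a batch with probability exactly equal to its relative overstatement, for any SHANGRLA assorter;
\item needs no CVRs, no imprinting, and no rescanning;
\item reduces the workload from order $BL/m$ to order $\sqrt B\,L/m$, without opening more batches;
\item combined with polling and full counts, comes within a constant factor of the best possible audit of an accurate report, for all batch sizes, vote distributions, and margins;
\item is asymptotically optimal, constant included, in the regime where the square-root rate applies.
\end{itemize}

\end{document}
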